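\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\sh}{\mathsf h}
\newcommand{\sI}{\mathsf I}
\newcommand{\dd}{\,\mathrm d}

\title[Exact Lower Tail Rates in Sparse Random Graphs]{Exact Lower Tail Rates for the Edge Eigenvalues of Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

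\begin{document}

\begin{abstract}
We determine the exponential rate of the probability that finitely many extreme eigenvalues of the Erd\H os--R\'enyi graph $\cG_{n,d/n}$, at either end of the spectrum, stay within fixed levels. The result holds for every $d>0$ and all levels, and includes the marginal lower tails of the second and subsequent eigenvalues, which are not monotone events. The rate is the value of a variational problem over unimodular random trees. For the largest eigenvalue we reduce this problem to a fixed point equation for a measure on the plane, a sparse counterpart of the hard wall formula for Gaussian ensembles. We also locate a sharp threshold. For large $d$, the marginal rates of all the top eigenvalues at level $sd$ are exactly equal if $s>1$, while the largest eigenvalue is much more expensive than the others if $s<1$. The main step is to control outlier eigenvalues on an exponentially rare event. We do this by a first moment bound applied to a shifted Gaussian free field, with no use of the trace method.
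\end{abstract}

\maketitle

\section{Introduction}

How unlikely is it that the spectrum of a random matrix lies to the left of a wall placed inside its typical support? For the Gaussian ensembles the joint density of the eigenvalues gives an exact answer \cite{BDG,DM}. No such density is available for the adjacency matrix of the Erd\H os--R\'enyi graph $\cG_{n,p}$, whose eigenvalues we denote by $\lambda_1\ge\dots\ge\lambda_n$. When $np\gg\log n$, the lower tail of $\lambda_1$ is governed by the number of edges \cite{CD}. Upper tails in sparse regimes and weighted models are treated in \cite{AB,Basak,GN}.

The subject of this paper is the case $p=d/n$ with $d$ fixed. Here $\lambda_1$ is typically $(1+o(1))\sqrt L$, where $L=\log n/\log\log n$, and is produced by a vertex of high degree \cite{KS}. Bhattacharya, Bhattacharya and Ganguly \cite{BBG} studied the joint deviations of the top eigenvalues on this scale. In particular, they showed that
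$$\P\big(\lambda_1\le(1-\delta)\sqrt L\big)=\exp\big(-n^{2\delta-\delta^2+o(1)}\big),\qquad 0<\delta<1 .$$
Their proof decomposes the graph into stars and uses the FKG inequality. They asked about the marginal lower tails of $\lambda_2,\lambda_3,\dots$, which are not monotone functions of the graph.

We consider the far end of this range, where the level is a constant. The wall then displaces a positive fraction of the eigenvalues, as it does in the Gaussian problem, and the speed is $n$. Stars no longer describe the event, since subtrees of every size and delocalized eigenvectors all matter. The natural tool at speed $n$ is the large deviation principle of Bordenave and Caputo \cite{BC} for the empirical neighborhood distribution. It does not by itself control an individual eigenvalue: a regular expander and the disjoint union of two copies of it have the same neighborhoods and very different values of $\lambda_2$. Even for regular graphs, the missing information is the content of Friedman's theorem \cite{Friedman} (see \cite{BCo} for random lifts).

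We obtain the exact rate for all joint and marginal lower tail events at fixed levels. To our knowledge these rates were not known for any of the eigenvalues. Non-rigorous replica predictions for the related problem of eigenvalue counts appear in \cite{GP,MP}. The results are stated in Section \ref{sec:results} and the proofs are outlined in Section \ref{sec:ideas}.

\subsection{Statements of the Main Results}\label{sec:results}
Throughout, $d>0$ is fixed and $\P$ is the law of $\cG_{n,d/n}$. We write $A=A(G)$ for the adjacency operator of a graph $G$. For $\sigma=\pm$, let $\lambda_a^\sigma(G)$ be the $a$-th largest eigenvalue of $\sigma A$, so that $\lambda_a^+=\lambda_a$ and $\lambda_a^-=-\lambda_{n+1-a}$. Let $U(G)$ be the law of the component of a uniformly chosen root of $G$, with the topology of local weak convergence.

If $uv$ is an edge of a tree $T$, let $T_{u|v}$ be the component of $u$ after deleting this edge, rooted at $u$. For a law $\rho$ on rooted trees $(T,o)$, define a measure $\vec\rho$ on pairs of rooted trees by
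$$\int F\dd\vec\rho=\E_\rho\sum_{v\sim o}F(T_{o|v},T_{v|o}).$$
Its mass is the mean degree $\bar d=\bar d(\rho)$. The law $\rho$ is \emph{unimodular} if $\vec\rho$ is symmetric, which is equivalent to the mass transport principle \cite{AL}. Let $\cU$ be the set of unimodular laws on trees of bounded degree, the bound being allowed to depend on the law.

Let $\pi$ be the law of the Poisson$(d)$ Galton--Watson tree, and let a subscript $h$ denote truncation at depth $h$. For finite measures put $\KL(\alpha\|\beta)=\int\log\frac{\mathrm d\alpha}{\mathrm d\beta}\dd\alpha-|\alpha|+|\beta|$. On $\cU$, the rate function of Bordenave and Caputo is
\begin{equation}\label{eq:I}
\cI(\rho)=\lim_{h\to\infty}\cI_h(\rho),\qquad
\cI_h(\rho)=\KL(\rho_h\|\pi_h)-\tfrac12\KL(\vec\rho_{h-1}\|d\,\pi_{h-1}\otimes\pi_{h-1}).
\end{equation}

Two operators are attached to $\rho\in\cU$. One is $A(T)$, acting on $\ell^2(T)$, and we set $\Lambda_\infty(\rho)=\operatorname{ess\,sup}\|A(T)\|$. The other is the bounded self-adjoint operator on $L^2(\rho)$ given by
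$$(\cA_\rho f)(T,o)=\sum_{v\sim o}f(T,v).$$
Let $\Lambda_a^\sigma(\rho)$ be the least $x\ge\Lambda_\infty(\rho)$ such that the spectral projection of $\sigma\cA_\rho$ on $(x,\infty)$ has rank less than $a$. For example, if $\rho$ is the $m$-regular tree with $m\ge2$, then $L^2(\rho)$ is one dimensional, $\Lambda_1^+=m$, and all the other $\Lambda_a^\sigma$ equal $2\sqrt{m-1}$.

\subsubsection{\textbf{Joint Lower Tail of the Edge Eigenvalues}}
Fix $r\ge1$ and levels $\bm x=(x_a^\sigma)_{a\le r,\,\sigma=\pm}$ in $(0,\infty]$, not all infinite. Define
$$\LT(\bm x)=\{G:\lambda_a^\sigma(G)\le x_a^\sigma\text{ for all }a\le r,\ \sigma=\pm\}.$$
Infinite levels impose no constraint, so marginal events are included. The following theorem is proved in Section \ref{sec:main}.

\begin{thm}\label{thm:main}
For every $d>0$ and every $\bm x$ as above,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\frac{-\log\P(\LT(\bm x))}{n}
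=\min\big\{\cI(\rho):\rho\in\cU,\ \Lambda_a^\sigma(\rho)\le x_a^\sigma\text{ for all }a,\sigma\big\}.
\end{equation}
Conditionally on $\LT(\bm x)$, the distance from $U(\cG_{n,d/n})$ to the set of minimizers tends to zero in probability.
\end{thm}

In particular, the marginal rate
$$I_k(x)=\lim_{n\to\infty}-\frac1n\log\P(\lambda_k\le x)$$
exists for all $k\ge1$ and $x>0$.

\subsubsection{\textbf{A Cavity Formula for the Largest Eigenvalue}}
For $k=1$ the law on trees can be replaced by a law on the plane. Fix $x,\e>0$, and let $\nu$ be a probability measure on $[1/x,\infty)^2$. Let $(g_i,u_i)_{i\ge1}$ be i.i.d.\ with law $\nu$, let $N$ be an independent Poisson$(d)$ variable, and put $S=\sum_{i\le N}g_i$ and $V=1+\sum_{i\le N}u_i$. Define the weights
$$W=\bm1\{S<x\}\exp\Big(-\frac{\e V^2}{x-S}\Big),\qquad
K=\bm1\{g_1g_2<1\}\exp\Big(-\e\,\frac{2u_1u_2+g_2u_1^2+g_1u_2^2}{1-g_1g_2}\Big).$$
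Let $\Fix_{x,\e}$ be the set of $\nu$ such that, for all bounded measurable $F$,
\begin{equation}\label{eq:rde}
\int F\dd\nu=\frac1{\E W}\,\E\Big[W\,F\Big(\frac1{x-S},\frac V{x-S}\Big)\Big],
\end{equation}
and let $\cB_{x,\e}(\nu)=-\log\E W-\frac d2(1-\E K)$. The next theorem is proved in Section \ref{sec:cavity}.

\begin{thm}\label{thm:cavity}
For all $d,\e>0$ and $0<y<x$,
\begin{equation}\label{eq:sandwich}
I_1(x)\le\inf_{\nu\in\Fix_{x,\e}}\cB_{x,\e}(\nu)\le I_1(y)+\frac\e{x-y}.
\end{equation}
If $x$ is not the largest eigenvalue of a finite tree, then $I_1(x)=\lim_{\e\downarrow0}\inf_{\nu\in\Fix_{x,\e}}\cB_{x,\e}(\nu)$.
\end{thm}

\subsubsection{\textbf{A Threshold for the Marginal Rates}}
Clearly $I_1\ge I_2\ge\cdots$. Our last result, proved in Section \ref{sec:threshold}, shows when it helps to leave the largest eigenvalue free. Write $\chi(s)=s\log s-s+1$.

\begin{thm}\label{thm:threshold}
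\begin{enumerate}
\item[(a)] If $d<1$, then $I_k(x)=I_1(x)$ for all $k$ and $x$.
\item[(b)] If $s>1$ and $d\ge d_0(s)$, then $I_k(sd)=I_1(sd)$ for all $k$.
\item[(c)] If $0<s<1$, then as $d\to\infty$, uniformly in $k\ge2$,
$$I_1(sd)=\tfrac d2\chi(s)+O(\log d),\qquad I_k(sd)=O(\log d),\qquad I_k(2\sqrt{sd})=\tfrac d2\chi(s)+O(\log d).$$
\end{enumerate}
\end{thm}

Thus, for large $d$, the rates separate at $x=(1+o(1))d$. Above this level only localized eigenvectors have to be suppressed. Below it, a constraint on $\lambda_1$ forces a global reduction of the degree. For the other eigenvalues this happens only below $2\sqrt d$.

\subsection{Proof Ideas}\label{sec:ideas}

\noindent\textsf{The joint lower tail}: The upper bound on the probability follows by evaluating local test functions. For the lower bound we show that a typical graph with local limit $\rho$ has, after $o(n)$ vertices are deleted, no outliers beyond those of $\cA_\rho$.

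Let $Z$ be the Gaussian field on the tree with covariance $(x-A)^{-1}$, where $x>\Lambda_\infty(\rho)$. A first moment count bounds the entropy of every random field on a typical graph by a function of its one and two point marginals. This bound is attained by $Z$. Shifting $Z$ by a fixed vector $t\xi$ does not change its entropy. If $\xi$ is uncorrelated with the local geometry, the shift changes the bound by $\frac{t^2}2\langle\xi,(x-A)\xi\rangle$ to leading order. This quantity must therefore be nonnegative, which is the spectral estimate we need.

Entropy inequalities of this type go back to Bowen \cite{Bowen}. They were combined with Gaussian perturbations by Backhausz and Szegedy \cite{BS} in their study of eigenvectors; see also \cite{BBS,DMc,HHW}. The passage from bounded vectors to a principal submatrix is in the spirit of the Grothendieck--Pietsch factorization used in \cite{LLV}, but here no constant factor may be lost. Deleting vertices respects all our constraints by interlacing, so monotonicity in the edges is not needed.

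\smallskip
\noindent\textsf{The cavity formula}: We soften the wall by the barrier $\e\,\bm1^\top(x-A)^{-1}\bm1$ and add one vertex at a time, following Aizenman, Sims and Starr \cite{ASS}. The barrier makes the increments continuous and the off-diagonal resolvent entries negligible. Conversely, each solution of \eqref{eq:rde} defines a unimodular tree whose rate can be computed.

\smallskip
\noindent\textsf{The threshold}: We find an optimal law in which the trees hanging off a path are dominated by independent ones. An anti-concentration estimate then shows that the Green function is summable when $x>(1+o(1))d$.

\section{Outliers of Graphs with a Prescribed Local Limit}

\subsection{Preliminaries}
We use the following results from \cite[Theorems 1.2, 1.3 and 1.8]{BC}. The measures $U(\cG_{n,d/n})$ satisfy a large deviation principle with speed $n$ and a good rate function $\cI$. This function is finite only at unimodular laws on trees. For $\rho\in\cU$ it is the increasing limit of
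\begin{equation}\label{eq:Ih}
\cI_h(\rho)=\frac{d+\bar d}2-\frac{\bar d}2\log d-H(\rho_h)+\E_\rho\sum_t\log N_t!-\frac12\sum_ce(c)\log e(c).
\end{equation}
Here $H$ is Shannon entropy, $e=\vec\rho_{h-1}$, and $N_t$ is the number of $v\sim o$ with $(T_{v|o})_{h-1}=t$.

Let $\Gamma\mu$ be the law of a root joined to a Poisson$(d)$ number of independent trees of law $\mu$. Expanding the relative entropies shows that \eqref{eq:Ih} equals
\begin{equation}\label{eq:Imu}
\KL\big(\rho_h\|(\Gamma\mu)_h\big)-\tfrac12\KL\big(\vec\rho_{h-1}\|d\,\mu_{h-1}\otimes\mu_{h-1}\big)
\end{equation}
for every $\mu$ that makes both terms finite, because the terms involving $\mu$ cancel. The choice $\mu=\pi$ gives \eqref{eq:I}. Related forms appear in \cite{BC,RY}.

To \emph{isolate} a vertex is to delete the edges at it.

\begin{lem}\label{lem:basic}
Let $\cF_n,\cF_n'$ be sets of graphs on $[n]$.
\begin{enumerate}
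\item[(a)] If $\P(\cF_n)\ge e^{-cn-o(n)}$ along a subsequence, then along it the conditional laws of $U(\cG_{n,d/n})$ given $\cF_n$ are tight, and every limit law is supported on $\{\cI\le c\}$.
\item[(b)] If each graph in $\cF_n$ can be brought into $\cF'_n$ by isolating $o(n)$ vertices, uniformly over $\cF_n$, then $\P(\cF_n')\ge e^{-o(n)}\P(\cF_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from the large deviation upper bound and exponential tightness. For (b), let $G_X$ be $G$ with the set $X$ isolated. Then $\P(\cF'_n)\ge(1-d/n)^{n|X|}\P(G_X\in\cF'_n)$. Sum over the $e^{o(n)}$ sets $X$ of the allowed size.
\end{proof}

A function of a rooted graph is \emph{local} if it is bounded and depends on a ball of fixed radius. Local convergence of a graph with real vertex marks, $(G_n,f_n)\to(T,o,f)$, has its usual meaning \cite{AL}. For a bounded mark we write $\bar f(T,o)=\E[f_o\mid(T,o)]$. The goal of this section is the following estimate.

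\begin{ppn}\label{ppn:key}
Let $\rho\in\cU$ have degrees at most $\Delta$ and $\cI(\rho)<\infty$. There are sets $\cF_n$ of graphs on $[n]$ with degrees at most $\Delta$ and $\P(\cF_n)\ge e^{-n\cI(\rho)-o(n)}$, such that every sequence $G_n\in\cF_n$ has the following properties. First, $U(G_n)\to\rho$. Second, if $f_n\in\mathbb R^n$ have uniformly bounded entries and $(G_n,f_n)\to(T,o,f)$ along a subsequence, then $\xi_v=f_v-\bar f(T,v)$ satisfies
\begin{equation}\label{eq:key}
\big|\E[\xi_o(A\xi)_o]\big|\le\Lambda_\infty(\rho)\,\E\xi_o^2 .
\end{equation}
\end{ppn}

We use the following convention for a marked limit $(T,o,Y)$. Inside an expectation, the entropy of $Y_o$ is that of its conditional law given $(T,o)$. The entropy and the mutual information $\sI$ of $(Y_o,Y_v)$ are those of their conditional law given $(T,o,v)$, where $v$ is a uniform neighbor of $o$. The first marginal of the latter law is the former, since $v$ is chosen without looking at the marks. By unimodularity, the second marginal is the law of $Y_v$ given $(T,v)$.

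The next lemma is a first moment count, and is proved in Appendix \ref{app:count}.

\begin{lem}\label{lem:count}
For $\rho$ as in Proposition \ref{ppn:key}, there are sets $\cF_n$ of graphs with degrees at most $\Delta$ and $\P(\cF_n)\ge e^{-n\cI(\rho)-o(n)}$, such that every sequence $G_n\in\cF_n$ satisfies $U(G_n)\to\rho$ and the following. If $Y_n$ are random markings of $G_n$ with values in a fixed finite set, and $(G_n,Y_n)\to(T,o,Y)$ in probability along a subsequence, then along it
\begin{equation}\label{eq:ent}
\limsup\frac{H(Y_n)}n\le\E\Big[H(Y_o)-\frac12\sum_{v\sim o}\sI(Y_o;Y_v)\Big].
\end{equation}
\end{lem}

\subsection{Proof of Proposition \ref{ppn:key}}
Take $\cF_n$ from Lemma \ref{lem:count}. Fix $x>\Lambda_\infty(\rho)$ and a sign $\sigma$, and put $R=(x-\sigma A(T))^{-1}$. For a kernel $M$ on $T$, let $M_{[ov]}$ be its $2\times2$ submatrix on $\{o,v\}$.

\smallskip
\noindent\emph{Step 1: two identities.} Let $g_{u|v}$ be the root entry of $(x-\sigma A(T_{u|v}))^{-1}$. The Schur complement formula gives
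$$\frac1{R_{oo}}=x-\sum_{v\sim o}g_{v|o},\qquad \frac1{g_{o|v}}=\frac1{R_{oo}}+g_{v|o},\qquad
(R_{[ov]})^{-1}=\begin{pmatrix}1/g_{o|v}&-\sigma\\-\sigma&1/g_{v|o}\end{pmatrix}.$$
Hence $(1-\deg o)/R_{oo}+\sum_{v\sim o}1/g_{o|v}=x$. By mass transport, every bounded symmetric kernel $M$ that is a function of the marked unrooted tree satisfies
\begin{equation}\label{eq:id1}
\E\Big[(1-\deg o)\frac{M_{oo}}{R_{oo}}+\frac12\sum_{v\sim o}\operatorname{tr}\big((R_{[ov]})^{-1}M_{[ov]}\big)\Big]=\E\big((x-\sigma A)M\big)_{oo}.
\end{equation}
We also have the following form of the Ihara--Bass formula:
\begin{equation}\label{eq:id2}
\E\Big[(1-\deg o)\log R_{oo}+\frac12\sum_{v\sim o}\log\det R_{[ov]}\Big]=\E(\log R)_{oo}.
\end{equation}
Indeed, both sides are $-\log x+o(1)$ as $x\to\infty$. Their derivatives in $x$ agree by \eqref{eq:id1} with $M=-R^2$.

\smallskip
\noindent\emph{Step 2: a shifted Gaussian field.} Subtracting from $f_n$ slowly improving local approximations of $\bar f$, we obtain uniformly bounded vectors $\xi_n$ with $(G_n,\xi_n)\to(T,o,\xi)$. Let $\varphi$ be a positive continuous function on $[-\Delta,\Delta]$ with $\varphi(\lambda)=(x-\sigma\lambda)^{-1}$ for $|\lambda|\le\Lambda_\infty(\rho)$. Let $Z_n$ be a centered Gaussian vector with covariance $\varphi(A(G_n))$, and put $Y_n=Z_n+t\xi_n$.

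By polynomial approximation of $\varphi$, the covariances near a random vertex converge to those of $R$, and the covariances between distant vertices are uniformly small. The second moment method then gives $(G_n,Y_n)\to(T,o,Y)$ in probability. Here $Y=Z+t\xi$, and given $(T,\xi)$ the field $Z$ is centered Gaussian with covariance $R$. Writing $\sh$ for differential entropy, we have for every $t$
\begin{equation}\label{eq:hZ}
\frac{\sh(Y_n)}n=\frac{\sh(Z_n)}n\longrightarrow\frac12\log(2\pi e)+\frac12\E(\log R)_{oo}.
\end{equation}

Inequality \eqref{eq:ent} extends to $Y_n$. To see this, let $\gamma$ be the standard Gaussian law and let $Q$ be a partition of $\mathbb R$ into finitely many intervals. Apply \eqref{eq:ent} to the quantized marks $QY_n$, and then the data processing inequality. This gives
$$\E\Big[\KL(QY_o\|Q\gamma)+\frac12\sum_{v\sim o}\sI(QY_o;QY_v)\Big]\le\liminf\frac{\KL(QY_n\|(Q\gamma)^{\otimes n})}n\le\liminf\frac{\KL(Y_n\|\gamma^{\otimes n})}n .$$
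Refine $Q$, use monotone convergence, and cancel the second moments on the two sides. We obtain
$$\lim\frac{\sh(Y_n)}n\le\Phi(t):=\E\Big[(1-\deg o)\sh(Y_o)+\frac12\sum_{v\sim o}\sh(Y_o,Y_v)\Big].$$
By \eqref{eq:id2} and \eqref{eq:hZ}, the left side equals $\Phi(0)$. Thus $\Phi(t)\ge\Phi(0)$ for all $t$.

\smallskip
\noindent\emph{Step 3: expansion in $t$.} Let $X$ be a centered Gaussian vector with covariance $\Sigma$, and let $\zeta,\zeta'$ be i.i.d., bounded, centered and independent of $X$. Then
$$\sh(X+t\zeta)-\sh(X)=\tfrac{t^2}2\E[\zeta^\top\Sigma^{-1}\zeta]-\KL(X+t\zeta\|X).$$
The relative entropy is at most the $\chi^2$ divergence, which equals $\E\exp(t^2\zeta^\top\Sigma^{-1}\zeta')-1=O(t^4)$.

Given the tree, $\xi_o$ and $(\xi_o,\xi_v)$ are centered, and the spectrum of $R$ lies in a fixed compact subset of $(0,\infty)$. So the expansion applies uniformly to each term of $\Phi$. By \eqref{eq:id1} with $M_{uv}=\xi_u\xi_v$,
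$$0\le\Phi(t)-\Phi(0)=\tfrac{t^2}2\,\E\big[\xi_o((x-\sigma A)\xi)_o\big]+O(t^4).$$
Divide by $t^2$, let $t\to0$, and then let $x\downarrow\Lambda_\infty(\rho)$. The two choices of $\sigma$ give \eqref{eq:key}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Call $\rho\in\cU$ \emph{feasible} if it satisfies the constraints in \eqref{eq:main}.

\subsection{Upper Bound on $\P(\LT(\bm x))$}

\begin{lem}\label{lem:feasible}
If $G_n\in\LT(\bm x)$ and $U(G_n)\to\rho$ along a subsequence, with $\cI(\rho)<\infty$, then $\rho$ is feasible.
\end{lem}

\begin{proof}
We know that $\rho$ is a unimodular law on trees. Let $x=x_a^\sigma$ be a finite level. Suppose that, with positive probability, some ball around the root has largest eigenvalue greater than $x$. Two random vertices of $G_n$ are far apart with high probability, so $G_n$ contains $a$ copies of such a ball that are disjoint and not joined by edges. The spectrum of a tree is symmetric, so interlacing gives $\lambda_a^\sigma(G_n)>x$, a contradiction. Hence the degrees under $\rho$ are at most $x^2$, and $\Lambda_\infty(\rho)\le x$.

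Suppose that $\Lambda_a^\sigma(\rho)>x$. Then $\sigma\cA_\rho-x$ is positive definite on an $a$-dimensional space of local functions. Extend these functions by zero to balls that do not occur under $\rho$, and evaluate them at the vertices of $G_n$. By local convergence, $\sigma A(G_n)-x$ is positive definite on an $a$-dimensional space for large $n$. This is again a contradiction.
\end{proof}

Let $c=\liminf-\frac1n\log\P(\LT(\bm x))$, which is finite since the empty graph is in $\LT(\bm x)$. Lemmas \ref{lem:basic}(a) and \ref{lem:feasible} give a feasible $\rho$ with $\cI(\rho)\le c$. It remains to show that $\P(\LT(\bm x))\ge e^{-n\cI(\rho)-o(n)}$ for every feasible $\rho$. This will prove \eqref{eq:main}, including attainment of the minimum. The last assertion of the theorem then follows from the same two lemmas.

\subsection{Lower Bound on $\P(\LT(\bm x))$}
Fix a feasible $\rho$ with $\cI(\rho)<\infty$, and let $\cF_n$ be given by Proposition \ref{ppn:key}.

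\begin{lem}\label{lem:trim}
Let $G_n\in\cF_n$. One can isolate $o(n)$ vertices of $G_n$ so that $\lambda_a^\sigma\le\Lambda_a^\sigma(\rho)+o(1)$.
\end{lem}

\begin{lem}\label{lem:strict}
Let $G_n$ have uniformly bounded degrees and $U(G_n)\to\rho\in\cU$. Let $x>0$ satisfy $x\ge\Lambda_\infty(\rho)$ and $\lambda_a^\sigma(G_n)\le x+o(1)$. One can isolate $o(n)$ vertices so that $\lambda_a^\sigma\le x$. If $x$ is not the largest eigenvalue of a finite tree, one can even achieve $\lambda_a^\sigma\le x_n$, for any given sequence $x_n\uparrow x$.
\end{lem}

Lemma \ref{lem:trim} is proved below and Lemma \ref{lem:strict} in Appendix \ref{app:strict}. They imply the lower bound as follows. Apply both lemmas to each finite level $x_a^\sigma$, and isolate the union of the resulting sets. By interlacing, isolating further vertices preserves each constraint. The lemmas hold for every sequence $G_n\in\cF_n$, so the bound $o(n)$ is uniform over $\cF_n$. Lemma \ref{lem:basic}(b) now gives $\P(\LT(\bm x))\ge e^{-n\cI(\rho)-o(n)}$, which completes the proof of Theorem \ref{thm:main}.

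If $x$ is not the largest eigenvalue of a finite tree, the same argument gives $\P(\lambda_1\le x_n)\ge e^{-nI_1(x)-o(n)}$ for every sequence $x_n\uparrow x$. Taking a sequence that converges slowly enough, we conclude that for such $x$
\begin{equation}\label{eq:left}
\lim_{y\uparrow x}I_1(y)=I_1(x).
\end{equation}

\subsection{Proof of Lemma \ref{lem:trim}}
We begin with a deterministic observation.

\begin{lem}\label{lem:greedy}
Let $B$ be a symmetric matrix and $x\in\mathbb R$. Suppose that after deleting any set of at most $m$ indices, the remaining principal submatrix has an eigenvalue greater than $x$. Then there is a centered Gaussian vector $\zeta$ such that $\E\langle\zeta,(B-x)\zeta\rangle\ge0$, all coordinates have variance at most $1$, and more than $m$ coordinates have variance $1$.
\end{lem}

\begin{proof}
Start from the covariance matrix $\Sigma=0$. As long as $X=\{v:\Sigma_{vv}=1\}$ has at most $m$ elements, choose $w$ vanishing on $X$ with $\langle w,(B-x)w\rangle>0$. Add to $\Sigma$ the largest multiple of $ww^\top$ that keeps the diagonal at most $1$. Each step enlarges $X$.
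\end{proof}

Fix $x>y>\Lambda_a^\sigma(\rho)$ and $\eta>0$. The operator $\sigma\cA_\rho$ has at most $a-1$ eigenvalues above $\Lambda_a^\sigma(\rho)$, each at most $\Delta$. Approximating their eigenfunctions, we find local functions $\psi_1,\dots,\psi_{a-1}$ with
$$\sigma\cA_\rho-\Delta\sum_j\psi_j\otimes\psi_j\preceq y .$$
Regard each $\psi_j$ as a vector on $G_n$, and put $B_n=\sigma A(G_n)-\frac\Delta n\sum_j\psi_j\psi_j^\top$. These matrices have bounded norm.

We claim that all $f_n$ with uniformly bounded entries satisfy
\begin{equation}\label{eq:bounded}
\langle f_n,(B_n-y)f_n\rangle\le o(n).
\end{equation}
Pass to a subsequence with $(G_n,f_n)\to(T,o,f)$, and write $f=\bar f+\xi$. The variable $\xi_o$ is orthogonal to all functions of $(T,o)$. By mass transport, the left side of \eqref{eq:bounded}, divided by $n$, therefore converges to
$$\Big\langle\bar f,\Big(\sigma\cA_\rho-\Delta\sum_j\psi_j\otimes\psi_j-y\Big)\bar f\Big\rangle+\E\big[\xi_o((\sigma A-y)\xi)_o\big].$$
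Both terms are nonpositive, the second by \eqref{eq:key}. This proves the claim.

Suppose that for infinitely many $n$ the matrix $B_n$ satisfies the hypothesis of Lemma \ref{lem:greedy} with $m=\eta n$. Then $\E\langle\zeta,(B_n-y)\zeta\rangle\ge(x-y)\eta n$. Truncating the coordinates of $\zeta$ at a large constant changes this expectation by less than $(x-y)\eta n/2$. Some realization of the truncated vector then violates \eqref{eq:bounded}.

Hence, for large $n$, deleting at most $\eta n$ indices brings the top eigenvalue of $B_n$ down to at most $x$. Since $\sigma A(G_n)-B_n$ has rank less than $a$, isolating these vertices gives $\lambda_a^\sigma\le x$. Finally let $\eta\downarrow0$ and $x\downarrow\Lambda_a^\sigma(\rho)$ slowly with $n$. \qed

\section{Proof of Theorem \ref{thm:cavity}}\label{sec:cavity}

The last assertion of the theorem follows from \eqref{eq:sandwich} and \eqref{eq:left}, so we prove \eqref{eq:sandwich}. Write $w(\nu)=\E W$ and $\kappa(\nu)=\E K$. Note that $w(\nu)\ge e^{-d-\e/x}$.

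\subsection{Upper Bound on $\inf\cB_{x,\e}$}
Let $\cH(G)=\sum_{j\ge0}x^{-j-1}\bm1^\top A^j\bm1$. This is finite exactly when $\lambda_1(G)<x$, and then it equals $\bm1^\top R\bm1$, where $R=(x-A)^{-1}$ has nonnegative entries. Put
$$Z_n=\E e^{-\e\cH(\cG_{n,d/n})},\qquad Z_n'=\E e^{-\e\cH(\cG_{n,d/(n+1)})}.$$
On the event $\lambda_1\le y$ we have $\cH\le n/(x-y)$. Therefore
\begin{equation}\label{eq:ces}
\limsup_n\log\frac{Z_{n+1}}{Z_n}\ge\limsup_n\frac{\log Z_n}n\ge-I_1(y)-\frac\e{x-y}.
\end{equation}

Let $G$ have the law of $\cG_{n,d/(n+1)}$ reweighted by $e^{-\e\cH}/Z_n'$. Put $u=R\bm1$, and let $\nu_n$ be the empirical law of the pairs $(R_{ii},u_i)$. The empty graph shows that $Z_n'\ge e^{-O(n)}$, so $\cH(G)=O(n)$ with high probability. Since $R_{ii}\le u_i$ and $\sum_iu_i=\sum_{i,j}R_{ij}=\cH$, the measures $\nu_n$ are tight, and $R_{ij}\to0$ in probability for uniformly chosen $i,j$. Pass to a subsequence on which the first limit superior in \eqref{eq:ces} is attained and $\nu_n$ converges in law to a random measure $\nu$.

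\smallskip
\noindent\emph{Adding a vertex.} Join a new vertex to a set $J\subset[n]$, and put $S_J=\sum_{i,j\in J}R_{ij}$ and $V_J=1+\sum_{i\in J}u_i$. By block inversion, $\cH$ stays finite if and only if $S_J<x$. In that case it increases by $V_J^2/(x-S_J)$, and the pair at the new vertex is $(1,V_J)/(x-S_J)$. The weight $W$ is a bounded continuous function of $(S,V)$ on $\{V\ge1\}$. Taking $J$ binomial with parameter $d/(n+1)$, we obtain
\begin{equation}\label{eq:vertex}
Z_{n+1}/Z_n'\to\E\,w(\nu).
\end{equation}

Next let $\Theta$ and $F$ be bounded and continuous. In the reweighted model on $n+1$ vertices, let $\hat\nu$ be the empirical law of the pairs and let $m$ be the pair at the last vertex. By exchangeability, $\Theta(\hat\nu)(F(m)-\int F\dd\hat\nu)$ has mean zero. Adding the last vertex increases the entries of $R$ by a total of at most the increment of $\cH$. So $\hat\nu$ and $\nu_n$ are asymptotically equal when this increment is at most $\sqrt n$, and larger increments have negligible weight. In the limit,
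$$\E\Big[\Theta(\nu)\Big(\E_\nu\Big[WF\Big(\frac1{x-S},\frac V{x-S}\Big)\Big]-w(\nu)\int F\dd\nu\Big)\Big]=0 .$$
Since $\Theta$ and $F$ are arbitrary, $\nu\in\Fix_{x,\e}$ almost surely.

\smallskip
\noindent\emph{Adding edges.} One obtains $\cG_{n,d/n}$ from $\cG_{n,d/(n+1)}$ by adding uniformly random edges, whose number is asymptotically Poisson$(d/2)$. With high probability they are new and disjoint. If $E$ is their adjacency matrix, then $\cH$ increases by $\sum_{j\ge0}u^\top E(RE)^ju\in[0,\infty]$.

This series is a continuous $[0,\infty]$-valued function of the entries of $u$ and $R$ at the endpoints. Indeed, it is lower semicontinuous, and it is finite exactly on the open set where $RE$ has spectral radius less than one. When the off-diagonal entries of $R$ vanish, each edge contributes $-\e^{-1}\log K$. Hence
\begin{equation}\label{eq:edge}
Z_n/Z_n'\to\E\,e^{-\frac d2(1-\kappa(\nu))}.
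\end{equation}
Since $w(\nu)=e^{-\cB_{x,\e}(\nu)}e^{-\frac d2(1-\kappa(\nu))}$, the limits \eqref{eq:vertex} and \eqref{eq:edge} give $\lim\log(Z_{n+1}/Z_n)\le-\inf_{\Fix_{x,\e}}\cB_{x,\e}$. Together with \eqref{eq:ces}, this is the upper bound in \eqref{eq:sandwich}.

\subsection{Lower Bound on $\inf\cB_{x,\e}$}
We will use the Schur test in the following form.

\begin{lem}\label{lem:schur}
Let $\rho\in\cU$. If $\phi(T,o)=\sum_{j\ge0}x^{-j-1}(A^j\bm1)_o$ is finite almost surely, then $\Lambda_1^+(\rho)\le x$.
\end{lem}

\begin{proof}
The function $\phi$ is positive and $A\phi\le x\phi$. Sum the inequality $2|f_uf_v|\le f_u^2\phi_v/\phi_u+f_v^2\phi_u/\phi_v$ over the edges of $T$ to get $\|A(T)\|\le x$. Integrate it against $\vec\rho$ to get $\|\cA_\rho\|\le x$.
\end{proof}

Fix $\nu\in\Fix_{x,\e}$. We construct $\rho\in\cU$ with $\Lambda_1^+(\rho)\le x$ and $\cI(\rho)\le\cB_{x,\e}(\nu)$. By Theorem \ref{thm:main}, this finishes the proof.

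\smallskip
\noindent\emph{The tree.} Under the weight $W/w(\nu)$, equation \eqref{eq:rde} couples a mark $(g,u)$ of law $\nu$ with a finite list of marks $(g_i,u_i)$ such that
\begin{equation}\label{eq:rec}
g=\frac1{x-\sum_ig_i},\qquad u=gV,\qquad V=1+\sum_iu_i .
\end{equation}
Give the root a mark of law $\nu$, and recursively give each vertex children whose marks are drawn from the conditional law of the list. Every vertex has fewer than $x^2$ children. The law $\hat\rho$ of this marked tree has density $W/w(\nu)$ with respect to $\Gamma\hat\rho$, the root mark being computed from \eqref{eq:rec}.

Write $T_1\oplus T_2$ for $T_1$ with $T_2$ attached to its root. Substituting \eqref{eq:rec} gives $W(T_1\oplus T_2)=W(T_1)K$, where $K$ is evaluated at the root marks of $T_1$ and $T_2$. By the Mecke formula for Poisson processes, the edge measure of $\hat\rho$ is $dK\,\hat\rho\otimes\hat\rho$. This is symmetric, so the law $\rho$ of the unmarked tree lies in $\cU$. Note also that $\E[g_oV^2]<\infty$, because of the factor $e^{-\e g_oV^2}$ in $W$.

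\smallskip
\noindent\emph{The tree determines the marks.} Let $\psi(v)$ be the product of the marks $g$ along the path from $o$ to $v$, endpoints included. By \eqref{eq:rec}, $(x-A)\psi=\delta_o$ and $\sum_v\psi(v)\le u_o$. The function $\psi^*=\sum_jx^{-j-1}A^j\delta_o$ solves the same equation, and $0\le\psi^*\le\psi$. Both lie in $\ell^2(T)$, so
$$\psi(o)=\langle\psi,(x-A)\psi^*\rangle=\psi^*(o).$$
The same holds in every subtree. Thus the marks $g$ are functions of the tree, and $\psi=\psi^*$. In particular Lemma \ref{lem:schur} gives $\Lambda_1^+(\rho)\le x$.

The numbers $u^*=\sum_v\psi(v)\le u$, defined in each subtree, also satisfy \eqref{eq:rec}. Write $V^*=1+\sum_iu_i^*$. Consider the antisymmetric function $(u_1^*u_2-u_1u_2^*)/(1-g_1g_2)$ of a pair of marked trees. On the edge from the root to its $i$-th child it equals $g_o(V^*u_i-Vu_i^*)$. These values sum to $u_o-u_o^*$, and their absolute values sum to at most $2g_oV^2$. By symmetry of the edge measure, $\E(u_o-u_o^*)=0$. Hence $u=u^*$ is also a function of the tree.

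\smallskip
\noindent\emph{The rate.} We now know that $\rho$ has density $W/w(\nu)$ with respect to $\Gamma\rho$, and that $\vec\rho=dK\rho\otimes\rho$. In particular $\bar d=d\kappa(\nu)$. Both relative entropies are finite, since $W\le K\le1$ on each edge at the root. Take $\mu=\rho$ in \eqref{eq:Imu} and let $h\to\infty$ to get
$$\cI(\rho)=\cB_{x,\e}(\nu)+\E_\rho\log W-\frac12\int\log K\dd\vec\rho .$$
Here $\log W=-\e u_oV$. Moreover $\log K=-\e(b_{12}+b_{21})$ with $b_{12}=u_2(u_1+g_1u_2)/(1-g_1g_2)$, and $b_{12}=u_ou_i$ on the edge from the root to its $i$-th child. By symmetry, $\frac12\int\log K\dd\vec\rho=-\e\E[u_o(V-1)]$. Therefore
$$\cI(\rho)=\cB_{x,\e}(\nu)-\e\,\E u_o\le\cB_{x,\e}(\nu).$$
\qed

\section{Proof of Theorem \ref{thm:threshold}}\label{sec:threshold}

\subsection{Proof of Part (c)}
The relative entropy of a law with mean $\bar d$ with respect to Poisson$(d)$ is at least $d\chi(\bar d/d)$. Hence every $\rho\in\cU$ satisfies
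\begin{equation}\label{eq:mean}
\cI(\rho)\ge\cI_1(\rho)\ge\tfrac d2\chi(\bar d/d).
\end{equation}
We have $\Lambda_1^+(\rho)\ge\langle\bm1,\cA_\rho\bm1\rangle=\bar d$. Also $\Lambda_\infty(\rho)\ge2\sqrt{\bar d-1}$ whenever $\bar d>2$. For unimodular trees without leaves this is a theorem of Rahman \cite{Rahman}. The general case follows by repeatedly removing vertices of degree at most one, which does not decrease a mean degree greater than two. With \eqref{eq:mean}, these inequalities give the lower bounds in (c).

By \eqref{eq:Ih}, the $m$-regular tree has rate $\frac d2\chi(m/d)+\log(m!\,e^mm^{-m})$. The choices $m=\lfloor sd\rfloor$ and $m=\lfloor d\rfloor$ give the upper bounds. \qed

\subsection{Proof of Parts (a) and (b)}
Fix $k$ and a level $x$.

\begin{lem}\label{lem:dom}
There is $\rho\in\cU$ with $\Lambda_\infty(\rho)\le x$ and $\vec\rho\le d\,\rho\otimes\rho$, such that $\cI(\rho)\le\cI(\rho')$ for all $\rho'\in\cU$ with $\Lambda_\infty(\rho')\le x$. It satisfies $\|\rho-\Gamma\rho\|_{\mathrm{TV}}\le d-\bar d$.
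\end{lem}

\begin{proof}
Let $c$ be the infimum of $\cI(\rho')$ over these $\rho'$. Let $\cE_m$ be the event that no tree subgraph on at most $m$ vertices has an eigenvalue greater than $x$. Graphs whose neighborhood distributions tend to such a $\rho'$ can be brought into $\cE_m$ by isolating $o(n)$ vertices. So $\P(\cE_m)\ge e^{-cn-o(n)}$, and this remains true for $\cE=\cE_{m_n}$ if $m_n\to\infty$ slowly. By Lemma \ref{lem:basic}(a), conditionally on $\cE$ the measure $U(\cG_{n,d/n})$ converges in law along a subsequence to a random $\rho$, with $\cI(\rho)\le c$ and $\Lambda_\infty(\rho)\le x$.

The event $\cE$ is decreasing, and for large $n$ it forces degrees at most $x^2$. For every $F\ge0$,
$$\E\Big[\sum_{(u,v):\,u\sim v}F(G-uv,u,v)\,\Big|\,\cE\Big]\le\frac d{n-d}\,\E\Big[\sum_{u,v}F(G,u,v)\,\Big|\,\cE\Big].$$
Take $F(G,u,v)=n^{-1}\Theta(U(G))\psi(G,u)\psi'(G,v)$, with $\Theta\ge0$ bounded and continuous and $\psi,\psi'\ge0$ local. Passing to the limit shows that $\vec\rho\le d\rho\otimes\rho$ almost surely. Fix one such $\rho$.

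The last claim follows from Stein's method for point processes \cite{BB}. Let $\mathcal L$ generate the Markov process in which each subtree at the root dies at rate one and new subtrees arrive with intensity $d\rho$. Its stationary law is $\Gamma\rho$. For an event $B$, the function $F=\int_0^\infty(e^{t\mathcal L}\bm1_B-\Gamma\rho(B))\dd t$ solves $-\mathcal LF=\bm1_B-\Gamma\rho(B)$. An extra subtree survives until time $t$ with probability $e^{-t}$, so $|F(T_1\oplus T_2)-F(T_1)|\le1$. Now $\E_\rho\mathcal LF$ is the integral of this difference against the positive measure $d\rho\otimes\rho-\vec\rho$, whose mass is $d-\bar d$.
\end{proof}

Take $\rho$ from the lemma. Then $\cI(\rho)\le I_k(x)\le I_1(x)$, so it suffices to prove $\Lambda_1^+(\rho)\le x$. Fix $y\in(x,x+1)$, and put $R=(y-A(T))^{-1}$ and $g(T)=R_{oo}$. By Lemma \ref{lem:schur}, it is enough to show that
\begin{equation}\label{eq:sum}
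\sum_vR_{ov}<\infty\quad\text{almost surely}.
\end{equation}
Deleting the edges of a path of length $\ell$ from the root leaves $\ell+1$ rooted trees. By iterating $\vec\rho\le d\rho\otimes\rho$, their intensity, summed over all such paths, is at most
\begin{equation}\label{eq:path}
d^\ell\rho^{\otimes(\ell+1)}.
\end{equation}
If $d<1$, the tree is therefore finite, and (a) follows.

From now on $x=sd$ with $s>1$, and $d$ is large. Constants $c,C>0$ depend only on $s$ and may change from line to line. Put $m=\lceil\log^2d\rceil$. The following lemma is proved in Section \ref{sec:wegner}.

\begin{lem}\label{lem:wegner}
Under $\rho$, the variable $\alpha=1/g\in(0,y]$ satisfies $\rho(\alpha<y-C)\le e^{-cd}$. Moreover, $\rho(|\alpha-b|\le\eta)\le y^{15}\eta$ for all $b\in\mathbb R$ and $\eta\ge y^{-2m}$.
\end{lem}

Consider a path $v=v_1,\dots,v_{\ell+1}=o$. Let $\alpha_j$ be the value of $\alpha$ for the tree left at $v_j$ after deleting the edges of the path, and let $q_j$ be the value of $g$ for the tree of descendants of $v_j$. With $q_0=0$, the Schur complement formula gives, for $1\le j\le\ell$,
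$$q_j=\frac1{\alpha_j-q_{j-1}},\qquad0<q_j<\alpha_{j+1}\le y,\qquad R_{ov}=R_{oo}\,q_1\cdots q_\ell .$$
By \eqref{eq:path}, we may treat the $\alpha_j$ as independent at the price of a factor $d^\ell$. Split the path into blocks of length $m$. Then $\E\sum_vR_{ov}/R_{oo}$ is finite, provided that for i.i.d.\ $\alpha_j$ and every $q_0\in[0,y]$,
\begin{equation}\label{eq:block}
\E\,\Pi\le\tfrac12d^{-m},\qquad\text{where }\Pi=\prod_{j=1}^mq_j\bm1\{0<q_j\le y\}.
\end{equation}

The product $q_1\cdots q_m$ is the inverse determinant of the tridiagonal matrix with diagonal $(\alpha_1-q_0,\alpha_2,\dots,\alpha_m)$ and off-diagonal entries $-1$. Suppose that $\alpha_2,\dots,\alpha_m\ge y-C$. Then this determinant is $(\alpha_1-b)D$, where $b$ and $D$ do not depend on $\alpha_1$ and $D\ge(y-C-2)^{m-1}$. Also $\Pi\le y^m$ in every case. Lemma \ref{lem:wegner} therefore gives
$$\E\,\Pi\le me^{-cd}y^m+(y-C-2)^{1-m}\sup_b\E\min\Big(y^{2m},\frac1{|\alpha_1-b|}\Big)\le me^{-cd}y^m+y^{17}(y-C-2)^{-m}.$$
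Since $y\ge sd$ and $m=\lceil\log^2d\rceil$, this implies \eqref{eq:block} for large $d$. So \eqref{eq:sum} holds, and (b) follows. \qed

\subsection{Proof of Lemma \ref{lem:wegner}}\label{sec:wegner}
By Harris' inequality, all degrees of $\cG_{n,d/n}$ are at most $2d$ with probability at least $\exp(-ne^{-cd})$. A tree with these degrees has norm at most $2\sqrt{2d}\le x$. So Lemmas \ref{lem:basic}(a) and \ref{lem:dom} give $\cI(\rho)\le e^{-cd}$. By \eqref{eq:mean},
\begin{equation}\label{eq:tv}
\|\rho-\Gamma\rho\|_{\mathrm{TV}}\le d-\bar d\le e^{-cd}.
\end{equation}
We have $\alpha=y-\sum_{v\sim o}g(T_{v|o})$. By \eqref{eq:tv}, the law of this sum is within $e^{-cd}$ of that of $S=\sum_{i\le N}g_i$, where $N$ is Poisson$(d)$ and the $g_i$ are independent copies of $g$.

\smallskip
\noindent\emph{The tail bound.} The two sides of an edge satisfy $g(T_{o|v})g(T_{v|o})<1$, because $y-A$ is positive definite. Hence $d\,\rho(g\ge1)^2\le d-\bar d$. Outside an event of probability $e^{-cd}$ we thus have $S\le N\le(1+s)d/2$, which gives $g\le2/((s-1)d)$. Using this bound for the $g_i$ in turn gives $S\le(s+1)/(s-1)$ outside an event of probability $e^{-cd}$. This is the first claim.

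\smallskip
\noindent\emph{Anti-concentration.} We show that
\begin{equation}\label{eq:fourier}
|\E_\rho e^{itg}|\le\tfrac12\qquad\text{for }y^{14}\le|t|\le y^{2m}.
\end{equation}
Below, $o(1)$ refers to $d\to\infty$ and is uniform in $t$ and $y$. Choose $j$ with $y^{2j-2}<|t|\le y^{2j}$, so that $7\le j\le m$. Put $M=\lfloor\pi y^{2j+1}/|t|\rfloor$, so that $y\le M\le\pi y^3$.

The map $\Gamma$ expands total variation distance by a factor at most $d$, so $\|\rho-\Gamma^j\rho\|_{\mathrm{TV}}=o(1)$. We may therefore work under $\Gamma^j\rho$, computing $g$ at the root from its values at depth $j$ by the recursion $g=1/(y-\sum_ig_i)$. With probability $1-o(1)$, every vertex of depth less than $j$ has between $d/2$ and $2d$ children, and every vertex of depth $j$ has $g\le1/(y-C)$. On this event all values of $g$ up to depth $j$ are $y^{-1}(1+O(1/y))$.

Now attach $M$ further independent trees of law $\rho$ to independently and uniformly chosen vertices of depth $j-1$. Given the first $j-1$ generations, the trees at depth $j$ form a Poisson process, whose mass is at least $d^7/64$ with probability $1-o(1)$. Since $M=O(d^3)$, the addition changes the law by $o(1)$ in total variation. In particular the event above holds, with probability $1-o(1)$, both before and after it.

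At each vertex the old and new values satisfy $g'-g=gg'(\sum_ig_i'-\sum_ig_i)$. So the value at the root increases by
$$My^{-2j-1}(1+O(j/y))=(1+o(1))\pi/|t| .$$
Thus $\E e^{itg}=-\E e^{itg}+o(1)$, which proves \eqref{eq:fourier}.

It follows that $|\E e^{itS}|\le e^{-d/2}$ in the same range of $t$. For $\eta\ge y^{-2m}$, Esseen's inequality \cite{Esseen} gives
$$\sup_b\P(|S-b|\le\eta)\le C\eta\int_{|t|\le1/\eta}|\E e^{itS}|\dd t\le C(\eta y^{14}+e^{-d/2}).$$
Since $e^{-cd}=o(y^{-2m})$, the second claim follows from \eqref{eq:tv}. \qed

\section{Open Problems}

Our results concern fixed $d$ and fixed levels. We have not treated levels that grow with $n$, which is the setting in which the marginal problem was raised in \cite{BBG}. At fixed levels, three questions remain.
\begin{enumerate}
\item Is $I_k=I_2$ for all $k\ge2$? This would mean that the optimal tree never needs more than one positive outlier.
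\item For which $(d,x)$ does \eqref{eq:rde} have a unique solution? Theorem \ref{thm:cavity} does not require uniqueness, and we have not proved it.
\item For each sufficiently large $d$, do $I_1$ and $I_2$ separate at a single critical level near $d$? Theorem \ref{thm:threshold} locates the separation only up to a factor $1+o(1)$.
\end{enumerate}

\appendix

\section{Proofs of Technical Lemmas}

\subsection{Proof of Lemma \ref{lem:count}}\label{app:count}
Apply the large deviation lower bound to slowly shrinking neighborhoods of $\rho$, and isolate the $o(n)$ vertices of degree greater than $\Delta$. By Lemma \ref{lem:basic}(b), this gives sets $\cF_n^0$ of graphs with degrees at most $\Delta$, on which $U(G)\to\rho$ uniformly, with $\P(\cF_n^0)\ge e^{-n\cI(\rho)-o(n)}$.

Fix $h\ge1$ and a finite set of marks. The \emph{type} of a vertex is its depth $h$ neighborhood in the universal cover. The \emph{color} of an oriented edge is the pair of depth $h-1$ trees on its two sides in the universal cover. The type of a vertex determines the colors of the edges leaving it. The \emph{profile} $\tau$ of a marked graph records the number of vertices with each type and mark, and the number of oriented edges with each color and pair of marks. There are $n^{O(1)}$ profiles. If $ne(c)$ oriented edges have color $c$, put
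$$\Psi(\tau)=H(\text{mark}\mid\text{type})-\frac12\sum_ce(c)\,\sI_c ,$$
where $\sI_c$ is the empirical mutual information of the two marks on edges of color $c$.

We count the marked graphs with profile $\tau$. Types and marks can be assigned in at most $e^{nH(\text{type},\,\text{mark})}$ ways. Give each vertex the colored half-edges prescribed by its type. By Stirling's formula, the number of matchings of the half-edges that respect colors and agree with $\tau$ is at most
$$\exp\Big(\frac n2\sum_ce(c)\big(\log(ne(c))-1-\sI_c\big)+O(\log n)\Big).$$
Each graph arises from $\prod_v\prod_tN_t(v)!$ matchings. If it has mean degree $\bar d$, its probability is $(d/n)^{\bar dn/2}e^{-dn/2+O(1)}$. Let $N(G,\tau)$ be the number of markings of $G$ with profile $\tau$. Comparing with \eqref{eq:Ih}, which is continuous in the type distribution, we get
$$\E\big[N(G,\tau)\bm1\{G\in\cF_n^0\}\big]\le\exp\big(n\Psi(\tau)-n\cI_h(\rho)+o(n)\big),$$
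uniformly in $\tau$.

Put $\delta_h=\cI(\rho)-\cI_h(\rho)+1/h$, which tends to zero. By Markov's inequality, with conditional probability $1-o(1)$ given $\cF_n^0$,
\begin{equation}\label{eq:N}
N(G,\tau)\le e^{n(\Psi(\tau)+\delta_h)}\quad\text{for all }\tau .
\end{equation}
Let $\cF_n$ consist of the graphs in $\cF_n^0$ that satisfy \eqref{eq:N} whenever $h$ and the number of marks are at most $\ell_n$. If $\ell_n\to\infty$ slowly, then $\P(\cF_n)\ge\frac12\P(\cF_n^0)$ for large $n$.

Now let $G_n\in\cF_n$, and let $\tau_n$ be the profile of $Y_n$. Conditioning on $\tau_n$ gives
$$H(Y_n)\le O(\log n)+\E\log N(G_n,\tau_n)\le n\big(\E\Psi(\tau_n)+\delta_h\big)+O(\log n).$$
As $n\to\infty$, $\E\Psi(\tau_n)$ converges to the right side of \eqref{eq:ent}, with the conditioning restricted to types and colors. Let $h\to\infty$ and use martingale convergence. \qed

\subsection{Proof of Lemma \ref{lem:strict}}\label{app:strict}
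We treat both assertions together, with $x_n=x$ for the first. Call a component \emph{small} if it has at most $m_n$ vertices, where $m_n\to\infty$ slowly. Every finite tree charged by $\rho$ has norm at most $x$, and strictly less than $x$ in the setting of the second assertion. So the small components of norm greater than $x_n$ cover $o(n)$ vertices, and we isolate them.

Let $G'$ be the union of the components that are not small. Its eigenvalue counting measure, divided by $n$, converges to the expected spectral measure at the root on the event that $T$ is infinite. This measure has no atom at $\pm x$. Indeed, since $\|A(T)\|\le x$, a nonzero eigenspace at $x$ is spanned by a unique positive unit vector $\psi$. Sending mass $\psi(v)^2$ from every vertex to $v$ contradicts mass transport when $T$ is infinite. The case of $-x$ follows because trees are bipartite.

Let $B$ be $\sigma A(G')$ with its $a-1$ largest eigenvalues replaced by zero. Then $\beta_n:=(\lambda_1(B)-x_n)_+\to0$. Put $\delta_n=\sqrt{\beta_n}+1/n$, and let $E$ be the spectral subspace of $B$ for $[x_n-\delta_n,\infty)$. By the previous paragraph, $\dim E=o(n)$.

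Fix $\eta\in(0,1)$, and put $C=100/\eta$ and $\theta=\eta/20$. The ball of radius $\sqrt{Cn}$ in $E$ has a $\theta\sqrt n$-net with $e^{o(n)}$ points. For a net point $z$, let $L(z)=\{v:|z_v|\ge\frac12\}$. Choose a random set $X$ containing each vertex independently with probability $\eta$. By Chernoff's bound, we can fix $X$ with $|X|\le2\eta n$ and
\begin{equation}\label{eq:net}
|L(z)\cap X|\ge\eta^2n/10\quad\text{for every net point with }|L(z)|\ge\eta n/5 .
\end{equation}

We claim that deleting $X$ and at most $\eta n$ further indices brings the top eigenvalue of $B$ down to at most $x_n$. If not, Lemma \ref{lem:greedy} gives a Gaussian vector $\zeta$ vanishing on $X$ with $\E\langle\zeta,(B-x_n)\zeta\rangle\ge0$. This implies
$$\E\operatorname{dist}(\zeta,E)^2\le\beta_nn/\delta_n=o(n).$$
Also $\E\|\zeta\|^2\le n$. The expected number of $v$ with $|\zeta_v|\ge1$ is at least $0.3\eta n$, so this number is at least $\eta n/4$ with probability at least $\eta/20$. By Markov's inequality, some realization has this property together with $\|\zeta\|^2\le Cn$ and $\operatorname{dist}(\zeta,E)\le\theta\sqrt n$.

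This realization is within $2\theta\sqrt n$ of a net point $z$. The two vectors differ by $\frac12$ or more in at most $16\theta^2n=\eta^2n/25$ coordinates. Hence $|L(z)|\ge\eta n/5$ and $|L(z)\cap X|\le\eta^2n/25$, contrary to \eqref{eq:net}.

The claim follows. Since $\sigma A(G')-B$ has rank less than $a$, isolating these at most $3\eta n$ vertices gives $\lambda_a^\sigma\le x_n$. Finally let $\eta\downarrow0$ slowly with $n$. \qed

\end{document}
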